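# How many Daugavet points and Δ-points can a space with an unconditional basis have?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrahamsen, Lima, Martiny and Troyanski constructed a space with an unconditional basis whose Daugavet points are weakly dense in the unit ball. They asked how large this set must be to rule out an unconditional basis. We show that it can be ε-dense *in norm* in the unit sphere, with unconditional constant of the optimal order 1/ε, but that it is always nowhere dense. We also prove that no space with the diametral local diameter two property (DLD2P) embeds into a space with an unconditional basis. The same holds for infinite-dimensional spaces with the super alternative Daugavet property. As a step in the proof, we show that the DLD2P is equivalent to the diametral diameter two property.

## 1. Introduction

Banach spaces are real unless stated otherwise. A *slice* of $B_X$ is a non-empty intersection of $B_X$ with an open half-space. Following [AHLP, MPR], consider the condition
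$$\sup_{y\in V}\|x-y\|=2$$
for a point $x\in S_X$. The point $x$ is

- a *Daugavet point* if this holds for every slice $V$ of $B_X$;
- a *Δ-point* if this holds for every slice $V$ containing $x$.

Replacing slices by non-empty relatively weakly open subsets of $B_X$ defines *super Daugavet points* and *super Δ-points*.

Write $D(X)\subset\Delta(X)$ for the sets of Daugavet points and Δ-points. Both are norm closed. Unless qualified, "interior", "dense" and "nowhere dense" refer to the norm topology of $S_X$. A set $A\subset S_X$ is *ε-dense* if $\operatorname{dist}(x,A)\le\varepsilon$ for all $x\in S_X$.

The space $X$ has the *Daugavet property* if $D(X)=S_X$, and the *DLD2P* if $\Delta(X)=S_X$. It has the *diametral diameter two property* (DD2P) if every point of $S_X$ is a super Δ-point. A real or complex space has the *super alternative Daugavet property* (super ADP) if
$$\sup_{y\in V}\max_{|\omega|=1}\|x+\omega y\|=2$$
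for every $x\in S_X$ and every relatively weakly open $V\subset B_X$ that meets $S_X$.

The *suppression constant* of an unconditional basis is $\sup_A\|P_A\|$, taken over all coordinate projections.

### Previous results

A space with the Daugavet property has no unconditional basis [K], and does not embed into a space with one [KSSW]. In contrast, [ALMT, Theorem 4.7] gives a space with a 1-unconditional basis in which $D(X)$ is weakly dense in $B_X$. That paper leaves two problems open.

1. How massive must $D(X)$ be to ensure that $X$ has no unconditional basis?
2. Can a space with the DLD2P have an unconditional basis?

On the second problem, it was known that the suppression constant would have to be at least 2 [IK, ALMT]. The later obstructions known to me also require a small constant:

- A suppression constant below 2 excludes super Δ-points [MPR].
- A shrinking $k$-unconditional basis with $k<2$ excludes Δ-points [A+].
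- A $k$-unconditional basis with $k<3/2$ excludes the super ADP in infinite dimensions [RR]. The case of an arbitrary unconditional basis is [L+, Question 6.4].

On the side of examples, every infinite-dimensional space with a weakly null unconditional basis can be renormed to have a Daugavet point [HLPV]. Super Δ-points are weakly dense in the ball of $C(K)$ whenever $K$ has infinitely many cluster points [GMR], and this covers some spaces isomorphic to $c_0$.

Finally, [BLR, Question 4.1] asks whether the DLD2P implies the DD2P. As recorded in [MPR, GMR], it was not even known whether the DLD2P forces all non-empty relatively weakly open subsets of the ball to have diameter two.

### New results

**Theorem A.** *Let $X$ be an infinite-dimensional real or complex Banach space that is isomorphic to a subspace of a space with an unconditional basis. Then:*

*(a) $D(X)$ is nowhere dense in $S_X$;*

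*(b) $X$ fails the DLD2P, that is, $\Delta(X)$ is not dense in $S_X$;*

*(c) $X$ fails the super ADP.*

There is no restriction on the unconditional constant. Each part strengthens the non-embedding theorem of [KSSW]. Parts (a) and (b) answer the two problems of [ALMT], and (c) answers [L+, Question 6.4].

The next theorem adds norm ε-density to the weak density obtained in [ALMT].

**Theorem B.** *Let $0<\varepsilon<1$.*

*(a) Every separable Banach space containing $c_0$ has an equivalent norm whose super Daugavet points are weakly dense in the ball and ε-dense in the sphere. For $c_0$ itself, the renormed space has a basis with unconditional constant at most $6/\varepsilon$.*

*(b) Conversely, suppose $X$ has an unconditional basis with suppression constant $K$ and $D(X)$ is ε-dense. Then $K\ge1/\varepsilon$ and $X$ contains $c_0$.*

In particular, 1-unconditionality cannot be kept in (a). For Δ-points, nowhere density depends on the constant.

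**Theorem C.** *If $X$ has an unconditional basis with suppression constant less than 2, then $\Delta(X)$ is nowhere dense. For every $K>2$ there is a space with an unconditional basis of suppression constant at most $K$ in which $\Delta(X)$ has non-empty interior.*

We do not decide the case $K=2$. Theorems A and C rely on the following result, which answers [BLR, Question 4.1].

**Theorem D.** *In any Banach space, interior points of $\Delta(X)$ are super Δ-points, and interior points of $D(X)$ are super Daugavet points. In particular, the DLD2P and the DD2P are equivalent.*

Theorem D and parts (a) and (b) of Theorem A need only be proved for real spaces. The notions involved depend only on the real structure, and a complex unconditional basis $(e_n)$ gives the real unconditional basis $(e_n,ie_n)$.

### Conventions

Put $\hat u=u/\|u\|$ for $u\neq0$, and
$$\Pi=\{(x,f)\in S_X\times S_{X^*}:f(x)=1\}.$$
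Convergence of pairs in $B_X\times B_{X^*}$ always refers to the product of the weak and weak\* topologies.

We use the Bishop–Phelps–Bollobás theorem [B] in the following form.

**(BPB)** If $(x_\alpha,f_\alpha)$ is a net in $B_X\times B_{X^*}$ with $f_\alpha(x_\alpha)\to1$, then there are $(x'_\alpha,f'_\alpha)\in\Pi$ with $\|x_\alpha-x'_\alpha\|+\|f_\alpha-f'_\alpha\|\to0$.

We also use the following fact repeatedly. If $x,y\in B_X$ and $\|x-y\|>2-\gamma$, then any $g\in S_{X^*}$ norming $x-y$ satisfies $g(x)>1-\gamma$ and $g(y)<-1+\gamma$.

## 2. Proof of Theorem D

For the Daugavet property, Shvydkoy [S] passed from slices to weakly open sets by adding vectors one at a time and applying Bourgain's lemma on convex combinations of slices. We adapt that idea in two ways. We take very small steps, and we choose the convex coefficients only after the points have been selected.

**Lemma 1.** *Let $E$ be a normed space, $\Gamma\subset E^*$ a linear subspace, $a\in B_E$, and $V$ a $\sigma(E,\Gamma)$-neighbourhood of $a$. There are $\varphi_1,\dots,\varphi_m\in\Gamma$ of norm at most one and $\eta\in(0,1]$ with the following property. If $a_1,\dots,a_m\in B_E$ satisfy*
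$$\varphi_i(a_i)>\varphi_i(a)-\eta\qquad(1\le i\le m),$$
*then $\operatorname{conv}\{a_1,\dots,a_m\}$ meets $V$.*

*Proof.* Choose a linear map $L:E\to\ell_2^d$ with coordinates in $\Gamma$ and $\|L\|\le1$, and $\eta\in(0,1]$, such that
$$\{b:|L(b-a)|<2\eta\}\subset V.$$
Let $\xi_1,\dots,\xi_m$ be an $\eta/2$-net of the unit sphere of $\ell_2^d$. Put $\varphi_i=\langle\xi_i,L\,\cdot\,\rangle$.

Suppose that $a_1,\dots,a_m\in B_E$ and that their convex hull misses $V$. Then the convex hull of the vectors $L(a_i-a)$ misses the open ball of radius $2\eta$ about $0$. By separation, there is a unit vector $\xi$ with $\langle\xi,L(a_i-a)\rangle\le-2\eta$ for all $i$. Choose $i$ with $|\xi-\xi_i|\le\eta/2$. Since $|L(a_i-a)|\le2$, we get $\varphi_i(a_i-a)\le-\eta$. ∎

*Proof of Theorem D.* Let $U\subset S_X$ be relatively open and let $x\in U$. We treat two cases together:

1. $U\subset\Delta(X)$ and $z=x$;
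2. $U\subset D(X)$ and $z\in B_X$ is arbitrary.

Given a weak neighbourhood $V$ of $z$ and $\varepsilon>0$, it suffices to find $y\in V\cap B_X$ with $\|x-y\|>2-2\varepsilon$.

Lemma 1 gives slices $S_1,\dots,S_m$ containing $z$ such that $\operatorname{conv}\{y_1,\dots,y_m\}$ meets $V$ whenever $y_k\in S_k$ for all $k$. Choose $0<t<1/(2m)$ so small that $\|u-x\|\le mt$ implies $\hat u\in U$. In case 1, require also that it implies $\hat u\in S_1\cap\dots\cap S_m$. This is possible because the slices are relatively norm open and contain $x$.

In both cases, for every such $u$ and every $k$, we have $\sup_{y\in S_k}\|\hat u-y\|=2$. Evaluating at functionals norming $\hat u-y$ gives
$$\sup_{y\in S_k}\|u-ty\|=\|u\|+t.$$
Starting from $u_0=x$, we can therefore choose $y_k\in S_k$ successively so that $u_k=u_{k-1}-ty_k$ satisfies
$$\|u_k\|>\|u_{k-1}\|+t-t\varepsilon/m\qquad(1\le k\le m).$$
Each step is allowed because $\|u_{k-1}-x\|\le mt$.

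Let $g\in S_{X^*}$ norm $u_m$. Then $g(u_m)>1+mt-t\varepsilon$, that is,
$$(1-g(x))+t\sum_{k=1}^m(1+g(y_k))<t\varepsilon.$$
All terms on the left are non-negative. Hence $g(x)>1-\varepsilon$ and $g(y_k)<-1+\varepsilon$ for every $k$. Take $y\in V\cap\operatorname{conv}\{y_1,\dots,y_m\}$. Then $\|x-y\|\ge g(x-y)>2-2\varepsilon$. ∎

## 3. Controlling the functional as well as the point

**Proposition 2.** *If $X$ has the DLD2P and $(x,f)\in\Pi$, then some net in $\Pi$ converges to $(x,-f)$.*

*Proof.* Fix $\eta\in(0,1]$. We prove the following by induction on $m$.

*Claim.* For all $w_1,\dots,w_m\in B_X$, all $\varepsilon>0$ and every weakly open $V\ni x$, there are $y\in V\cap B_X$ and $g_1,\dots,g_m\in B_{X^*}$ such that
$$g_i(w_i)>f(w_i)-\eta,\qquad g_i(y)<-1+\varepsilon\qquad(1\le i\le m).$$

For $m=0$ take $y=x$. Let $m\ge1$. Choose a weakly open $V'\ni x$ and $0<s<\min\{1/3,\varepsilon/6\}$ with $V'+3sB_X\subset V$. Put $\delta=s\eta/2$.

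Apply the induction hypothesis to $w_1,\dots,w_{m-1}$, the number $\varepsilon/2$ and the set $V'\cap\{f>1-\delta\}$. This gives $y'$ and $g_1,\dots,g_{m-1}$. The vector $u=y'+sw_m$ satisfies
$$1+s\ge\|u\|\ge f(u)>1-\delta+sf(w_m)\ge1-2s.\tag{1}$$
Thus $\|\hat u-y'\|\le\big|1-\|u\|\big|+s\le3s$. It follows that $\hat u$ lies in the weakly open set
$$V''=V\cap\bigcap_{i<m}\{g_i<-1+\varepsilon\}.$$

By Theorem D, $\hat u$ is a super Δ-point. So there are $y\in V''\cap B_X$ and $g_m\in B_{X^*}$ with $g_m(u)>\|u\|-\delta$ and $g_m(y)<-1+\varepsilon$. By (1),
$$1+sg_m(w_m)\ge g_m(u)>1-2\delta+sf(w_m).$$
Hence $g_m(w_m)>f(w_m)-\eta$, which proves the claim.

Now let $W$ be a weak\* neighbourhood of $f$. Take $w_1,\dots,w_m$ and $\eta$ from Lemma 1 with $E=X^*$ and $\Gamma=X$, and apply the claim. Some convex combination $g$ of the $g_i$ lies in $W$, and it satisfies $g(y)<-1+\varepsilon$.

Since $V$, $W$ and $\varepsilon$ were arbitrary, there is a net $(y_\alpha,g_\alpha)\to(x,f)$ with $g_\alpha(y_\alpha)\to-1$. Applying (BPB) to $(y_\alpha,-g_\alpha)$ finishes the proof. ∎

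**Proposition 3.** *Let $U\subset D(X)$ be non-empty and relatively open in $S_X$, and put*
$$F=\{f\in S_{X^*}:f(x)=1\text{ for some }x\in U\}.$$
*For every $(z,f)\in B_X\times F$ and $\sigma\in\{-1,1\}$, there is a net $(y_\alpha,g_\alpha)$ in $B_X\times F$ converging to $(z,f)$ with $g_\alpha(y_\alpha)\to\sigma$.*

*Proof.* By changing the signs of $z$ and $y_\alpha$, it suffices to treat $\sigma=-1$. Fix $x\in U$ with $f(x)=1$. Let $V\ni z$ be weakly open, let $W\ni f$ be weak\* open, and let $0<\varepsilon<1$.

Take $w_1,\dots,w_m\in B_X$ and $\eta\in(0,1]$ from Lemma 1 applied to $W$. Choose $0<s<\varepsilon/3$ so small that the vectors $u_i=x+sw_i$ satisfy $\hat u_i\in U$. By Theorem D, each $\hat u_i$ is a super Daugavet point.

Starting from $V_0=V\cap B_X$, we can therefore choose $g_i\in B_{X^*}$ successively so that
$$g_i(u_i)>\|u_i\|-s\eta,\qquad V_i:=V_{i-1}\cap\{g_i<-1+\varepsilon\}\ne\emptyset.$$
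Since $\|u_i\|\ge f(u_i)$, we have
$$g_i(x)+sg_i(w_i)>1+sf(w_i)-s\eta.$$
This gives both $g_i(w_i)>f(w_i)-\eta$ and $g_i(x)>1-3s>1-\varepsilon$.

Take $y\in V_m$ and $g\in W\cap\operatorname{conv}\{g_1,\dots,g_m\}$. Then $g(y)<-1+\varepsilon$ and $g(x)>1-\varepsilon$. We thus obtain a net $(y_\alpha,g_\alpha)\to(z,f)$ with $g_\alpha(y_\alpha)\to-1$ and $g_\alpha(x)\to1$.

By (BPB) applied to $(x,g_\alpha)$, there are $(x_\alpha,g'_\alpha)\in\Pi$ with $\|x_\alpha-x\|\to0$ and $\|g'_\alpha-g_\alpha\|\to0$. Eventually $x_\alpha\in U$, and then $g'_\alpha\in F$. A tail of the net $(y_\alpha,g'_\alpha)$ is as required. ∎

## 4. Proof of Theorem A

As in Kadets' argument [K], we show that a finite supremum must exceed itself. In place of norms of projections, we use a function of a vector and a functional. Its construction works over both scalar fields.

Let $J:X\to Y$ be an isomorphic embedding, where $Y$ has an unconditional basis $(e_n)$. By unconditionality there is $\kappa$ such that
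$$\sum_n|e_n^*(y)G(e_n)|\le\kappa\|y\|\|G\|\qquad(y\in Y,\ G\in Y^*).\tag{2}$$
Let $C$ be the norm of $J^{-1}:JX\to X$. For $f\in B_{X^*}$, the set
$$H(f)=\{G\in Y^*:\|G\|\le C,\ J^*G=f\}$$
is non-empty by the Hahn–Banach theorem. For $x\in X$ define
$$x\cdot G=\big(e_n^*(Jx)G(e_n)\big)_n\in\ell_1,\qquad \psi(x,f)=\inf_{G\in H(f)}\|x\cdot G\|_1.$$
The coordinates of $x\cdot G$ sum to $G(Jx)$, so
$$|f(x)|\le\psi(x,f)\le\kappa C\|J\|\|x\|.\tag{3}$$
Also $\psi(\lambda x,f)=|\lambda|\psi(x,f)$ and $\psi(x,-f)=\psi(x,f)$.

The key property of $\psi$ is a splitting inequality of Brezis–Lieb type.

**Lemma 4.** *Let $x\in X$, let $(u_\alpha)$ be a bounded weakly null net, and let $f_\alpha\to f$ weak\* in $B_{X^*}$. Then*
$$\liminf_\alpha\big[\psi(x+u_\alpha,f_\alpha)-\psi(u_\alpha,f_\alpha)\big]\ge\psi(x,f).\tag{4}$$
*Consequently, if $(y_\alpha,f_\alpha)\to(x,f)$ in $B_X\times B_{X^*}$, then*
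$$\liminf_\alpha\psi(y_\alpha,f_\alpha)\ge\psi(x,f)+\liminf_\alpha|f_\alpha(y_\alpha)-f(x)|.\tag{5}$$

*Proof.* Suppose (4) fails. After passing to a subnet, there are $\gamma>0$ and $G_\alpha\in H(f_\alpha)$ with
$$\|(x+u_\alpha)\cdot G_\alpha\|_1<\psi(u_\alpha,f_\alpha)+\psi(x,f)-\gamma.$$
Hence
$$d_\alpha:=\|(x+u_\alpha)\cdot G_\alpha\|_1-\|u_\alpha\cdot G_\alpha\|_1<\psi(x,f)-\gamma.$$
Passing to a further subnet, $G_\alpha\to G$ weak\*, and $G\in H(f)$.

Put $\rho_N=\kappa C\|\sum_{n>N}e_n^*(Jx)e_n\|$, so that $\rho_N\to0$. By (2), $\sum_{n>N}|(x\cdot G_\alpha)_n|\le\rho_N$ for every $\alpha$. The triangle inequality, applied separately for $n\le N$ and $n>N$, gives
$$d_\alpha\ge\sum_{n\le N}|(x\cdot G_\alpha)_n|-2\sum_{n\le N}|(u_\alpha\cdot G_\alpha)_n|-\rho_N.$$
For fixed $N$, the first sum tends to $\sum_{n\le N}|(x\cdot G)_n|$ and the second tends to $0$. Letting $N\to\infty$ yields $\liminf d_\alpha\ge\|x\cdot G\|_1\ge\psi(x,f)$, a contradiction.

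For (5), take $u_\alpha=y_\alpha-x$, and use the lower bound in (3) together with $f_\alpha(x)\to f(x)$. ∎

**Proof of (a).** The set $D(X)$ is closed. Suppose it contains a non-empty relatively open subset $U$ of $S_X$. Let $F$ be as in Proposition 3, and put $M=\sup_{B_X\times F}\psi$. By (3), $M$ is finite.

Given $(z,f)\in B_X\times F$, choose $\sigma=\pm1$ with $|\sigma-f(z)|\ge1$. Proposition 3 and (5) give $M\ge\psi(z,f)+1$. Taking the supremum gives $M\ge M+1$, which is impossible. ∎

**Proof of (b).** Suppose $X$ has the DLD2P, and put $M=\sup_\Pi\psi<\infty$. For $(x,f)\in\Pi$, Proposition 2 and (5) give
$$M\ge\psi(x,-f)+|1+f(x)|=\psi(x,f)+2.$$
Thus $M\ge M+2$, which is impossible. ∎

**Proof of (c).** Here the scalars are real or complex. Suppose $X$ has the super ADP. Let $\mathcal E$ be the set of extreme points of $B_{X^*}$, with the weak\* topology.

*Step 1. Every $(z,f)\in B_X\times\mathcal E$ is the limit of a net $(y_\alpha,g_\alpha)$ in $B_X\times\mathcal E$ with $|g_\alpha(y_\alpha)|\to1$.*

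Let $V\ni z$ be weakly open and let $W\ni f$ be weak\* open. By Choquet's lemma, the weak\* slices containing the extreme point $f$ form a neighbourhood base at $f$ in $B_{X^*}$. So there is $x\in S_X$ such that, for all sufficiently small $\varepsilon>0$,
$$\{g\in B_{X^*}:\operatorname{Re}g(x)>1-\varepsilon\}\subset W.$$
Since $X$ is infinite-dimensional, $V$ meets $S_X$. The super ADP gives $y\in V\cap B_X$ and $|\omega|=1$ with $\|x+\omega y\|>2-\varepsilon$. Choose $g\in\mathcal E$ norming $x+\omega y$. Then $g\in W$ and $|g(y)|>1-\varepsilon$.

*Step 2.* Call a real number $a$ *admissible* if, for every weakly open $V\ni0$ and every non-empty open $O\subset\mathcal E$, there are $z\in V\cap B_X$ and $f\in O$ with $\psi(z,f)>a$. The number $-1$ is admissible, and by (3) the admissible numbers are bounded above. We obtain a contradiction by showing that $a+1/2$ is admissible whenever $a$ is.

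Let $a$ be admissible and fix $V$ and $O$. We may assume that $V$ is convex. Choose $z\in V\cap B_X$ and $f\in O$ with $\psi(z,f)>a$. By admissibility, there is also a net $(u_\alpha,f_\alpha)\to(0,f)$ in $B_X\times\mathcal E$ with $\psi(u_\alpha,f_\alpha)>a$.

Multiplying each $u_\alpha$ by a scalar of modulus one preserves these properties. We may therefore arrange that
$$|f_\alpha(z+u_\alpha)|=\big||f_\alpha(z)|-|f_\alpha(u_\alpha)|\big|\le1.$$
By (4), $\liminf\psi(z+u_\alpha,f_\alpha)>2a$. Moreover, $(z+u_\alpha)/2\to z/2\in V$ weakly. So for a suitable $\alpha$, the vector $z'=(z+u_\alpha)/2$ and the functional $f'=f_\alpha$ satisfy
$$z'\in V\cap B_X,\qquad f'\in O,\qquad\psi(z',f')>a,\qquad|f'(z')|\le1/2.$$
Apply Step 1 and (5) at $(z',f')$. This gives $y\in V\cap B_X$ and $g\in O$ with $\psi(y,g)>a+1/2$. ∎

## 5. Proof of Theorem B

### The construction

By Sobczyk's theorem, a separable space containing $c_0$ is isomorphic to $Z\oplus c_0$ for some separable $Z$. Regard $Z$ as a closed subspace of $\ell_\infty$. For $c_0$ itself take $Z=\{0\}$. Put $\theta=1-\varepsilon$.

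Let $T$ be a countable forest with roots $r_1,r_2,\dots$ at level $0$, built as follows:

- each node at an even level has countably infinitely many children;
- each node $t$ at an odd level has two children, $t^+$ and $t^-$.

Let $T_1$ be the set of odd nodes, and let $\pi(t)$ be the parent of $t$. For $x:T\to\mathbb R$ and $t\in T_1$ put
$$a_t(x)=x(t)-x(\pi(t)),\qquad b_t(x)=\tfrac12\big(x(t^+)-x(t^-)\big).$$
Let $X$ be the space of all $x\in\ell_\infty(T)$ such that $(x(r_j))_j\in Z$, both $a(x)$ and $b(x)$ belong to $c_0(T_1)$, and
$$x(t^+)+x(t^-)=2\theta x(t)\qquad(t\in T_1).\tag{6}$$
Give $X$ the supremum norm.

The map
$$\Phi:X\to Z\oplus_\infty c_0(T_1)\oplus_\infty c_0(T_1),\qquad\Phi x=\big((x(r_j))_j,a(x),b(x)\big),$$
has norm at most 2. Conversely, a triple $(z,a,b)$ of norm at most one determines a unique function through
$$x(r_j)=z_j,\qquad x(t)=x(\pi(t))+a_t,\qquad x(t^\pm)=\theta x(t)\pm b_t.$$
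Since $\theta(2/\varepsilon+1)+1\le2/\varepsilon$, induction gives $|x|\le2/\varepsilon$ on even nodes and $|x|\le1+2/\varepsilon$ on odd nodes. Hence $\Phi$ is a surjective isomorphism and
$$\|\Phi\|\|\Phi^{-1}\|\le2+4/\varepsilon\le6/\varepsilon.$$
Thus $X$ is isomorphic to the given space. When $Z=\{0\}$, it has a basis with unconditional constant at most $6/\varepsilon$.

For $s\in T$, define $h_s:T\to[0,1]$ as follows. It vanishes off the subtree rooted at $s$, and $h_s(s)=1$. Within that subtree, its value is unchanged on passing from an even node to a child, and is multiplied by $\theta$ on passing from an odd node to a child.

For odd $t$, the functions $h_t$ and $h_{t^+}-h_{t^-}$ belong to $X$. The map $\Phi$ sends them to the $t$-th unit vectors of the two copies of $c_0(T_1)$. Hence both are weakly null along any sequence of distinct odd nodes.

Let $X_0$ be the dense subspace of those $x$ for which $a(x)$ and $b(x)$ are finitely supported. Call an odd node $t$ *free for $x$* if $a_v(x)=b_v(x)=0$ for all odd $v$ in the subtree rooted at $t$, including $t$ itself. In that case
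$$x=x(\pi(t))\,h_t\quad\text{on that subtree}.\tag{7}$$
For $x\in X_0$, all but finitely many odd nodes are free.

### Proof of (a)

Put
$$A=\{x\in S_X:\sup_{s\text{ even}}|x(s)|=1\}.$$

*Every $x\in A$ is a super Daugavet point.* Let $V\subset B_X$ be non-empty and relatively weakly open, and let $\delta>0$. Pick $y\in V\cap X_0$. Choose an even node $s$ and a sign $\sigma$ with $\sigma x(s)>1-\delta$. Let $(t_n)$ be distinct children of $s$ that are free for $y$, and put
$$y_n=y-(y(s)+\sigma)h_{t_n}.$$
By (7), $y_n$ equals $-\sigma h_{t_n}$ on the subtree rooted at $t_n$ and equals $y$ elsewhere. So $y_n\in B_X$. Since $y_n\to y$ weakly, eventually $y_n\in V$. Since $a(x)\in c_0(T_1)$, we have $x(t_n)\to x(s)$. Therefore
$$\|x-y_n\|\ge|x(t_n)+\sigma|>2-\delta$$
for large $n$.

*The set $A$ is weakly dense in $B_X$.* Let $y\in B_X\cap X_0$, and let $(t_n)$ be distinct children of $r_1$ that are free for $y$. The functions
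$$y-y(r_1)h_{t_n}+h_{t_n^+}-h_{t_n^-}$$
lie in $B_X$ by (7), and take the value 1 at the even node $t_n^+$. So they lie in $A$, and they converge weakly to $y$.

*The set $A$ is ε-dense in $S_X$.* It suffices to consider $x\in(S_X\cap X_0)\setminus A$. We have $x(t)=x(\pi(t))$ for all but finitely many odd $t$, so $x$ attains its norm at some odd node $t$. Replacing $x$ by $-x$ if necessary, assume $x(t)=1$. By (6), we can name the two children of $t$ as $s$ and $s'$ so that $x(s)\ge\theta$. Put $d=1-x(s)\in[0,\varepsilon]$.

For $w\in\{s,s'\}$ let
$$k_w=h_w-\sum_vh_v,$$
where the finite sum runs over the children $v$ of $w$ that are not free for $x$. Then $k_s-k_{s'}\in X$ and $0\le k_w\le1$. The support of $k_w$ consists of $w$ and the subtrees rooted at its free children. By (7), $x=x(w)k_w$ on this support.

Put $x'=x+d(k_s-k_{s'})$. Then $x'=k_s$ on the support of $k_s$, and $x'=(2\theta-1)k_{s'}$ on the support of $k_{s'}$. Elsewhere $x'=x$. Thus $\|x'\|=x'(s)=1$, so $x'\in A$. Finally, $\|x-x'\|=d\le\varepsilon$. ∎

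### Proof of (b)

The lower bound is a quantitative form of the argument in [K]. Let $P\neq0$ be a coordinate projection of finite rank, and let $\delta>0$. The finite-dimensional compact convex set $\overline{P(B_X)}$ has an extreme point $p$ with $\|p\|=\|P\|\ge1$. By Choquet's lemma, there is a slice $S$ of $B_X$ such that $\|Py-p\|<\delta$ for all $y\in S$.

Choose $x\in D(X)$ with $\|x-\hat p\|<\varepsilon+\delta$, and then $y\in S$ with $\|x-y\|>2-\delta$. We have
$$\big\|\,\|P\|x-y\,\big\|\ge\|P\|\|x-y\|-(\|P\|-1)\ge1+(1-\delta)\|P\|.$$
It follows that
$$K\ge\|Py-y\|\ge1+(1-\varepsilon-2\delta)\|P\|-\delta.$$
Let $\delta\to0$ and take the supremum over $P$. This gives $K\ge1+(1-\varepsilon)K$, so $K\ge1/\varepsilon$.

Suppose now that $X$ does not contain $c_0$. By James' theorem the basis is boundedly complete, so $X$ has the Radon–Nikodým property. Hence $B_X$ has a slice $S$ of diameter at most 1. Take $u\in S\cap S_X$. Every $x\in D(X)$ satisfies
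$$2=\sup_{y\in S}\|x-y\|\le\|x-u\|+1.$$
Thus $\operatorname{dist}(u,D(X))\ge1>\varepsilon$, a contradiction. ∎

## 6. Proof of Theorem C

Suppose the suppression constant is $K<2$. Then there are no super Δ-points [MPR]. Indeed, let $P_N$ be the basis projections. If $y_\alpha\to x$ weakly in $B_X$, then $\|P_N(x-y_\alpha)\|\to0$, so for every $N$,
$$\limsup_\alpha\|x-y_\alpha\|\le\|x-P_Nx\|+K.$$
The right side is less than 2 for large $N$. By Theorem D, the closed set $\Delta(X)$ therefore has empty interior.

For the second assertion, let $K>2$. Choose $0<c<1/3$ with $(1+1/c)/2\le K$. Let $T$ now be the tree of all finite sequences of natural numbers, including the empty sequence. For $x\in c_{00}(T)$ put
$$p(x)=\sup_t\sum_{s\preceq t}|x_s|,\qquad q(x)=\sup_t\Big|\sum_{s\preceq t}x_s\Big|,\qquad\|x\|=\max\{q(x),c\,p(x)\}.$$
Here $p$ is the countably branching version of the tree norm in [ALMT]. Let $X$ be the completion. Since $cp\le\|\cdot\|\le p$, the unit vectors form an unconditional basis of $X$.

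Any subsum of a finite real sum $\sum\lambda_i$ has modulus at most $\frac12(\sum|\lambda_i|+|\sum\lambda_i|)$. Hence
$$q(P_Ax)\le\tfrac12\big(p(x)+q(x)\big)\le K\|x\|.$$
Also $c\,p(P_Ax)\le\|x\|$. So the suppression constant is at most $K$.

The set
$$U=\{x\in S_X:c\,p(x)<1-2c\}$$
is relatively open, and it contains $e_\emptyset$ because $c<1/3$. Let $x\in U$ be finitely supported. Then $q(x)=1$, so $\sum_{s\preceq t}x_s=\sigma\in\{-1,1\}$ for some $t$. Put
$$y_n=x-2\sigma e_{t^\frown n}.$$

For large $n$, the vector $x$ vanishes on the subtree rooted at $t^\frown n$. The sum $\sum_{s\preceq v}(y_n)_s$ then equals $-\sigma$ if $v\succeq t^\frown n$, and equals $\sum_{s\preceq v}x_s$ otherwise. Moreover, $c\,p(y_n)\le c\,p(x)+2c<1$. Thus $y_n\in B_X$ and $\|x-y_n\|=2$.

The sequence $(e_{t^\frown n})_n$ is equivalent to the unit vector basis of $c_0$, so $y_n\to x$ weakly. Hence $x\in\Delta(X)$. Finitely supported vectors are dense in $U$ and $\Delta(X)$ is closed, so $U\subset\Delta(X)$. ∎
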